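# A short greedy proof that triangle-free graphs without a clique minor have large independent sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák and Yepremyan proved that, for $\varepsilon<1/26$ and large $t$, every $n$-vertex triangle-free graph with no $K_t$ minor has an independent set of size at least $n/t^{1-\varepsilon}$. We give a one-page deterministic proof. It works for every $\varepsilon<1/3$, and the constant $1/3$ is best possible. The same argument gives the optimal exponent for $K_r$-free graphs.

## 1. Introduction

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$ and $\alpha(G)$ for its independence number.

### Previous results

Duchet and Meyniel [5] proved that every graph $G$ with no $K_t$ minor has $\alpha(G)\ge |G|/(2t)$. Norin asked whether a much better bound holds for triangle-free graphs. Dvořák and Yepremyan [6] showed that it does: they proved Theorem 1 below for $\varepsilon<1/26$. They also observed that a construction of Erdős [7] rules out every $\varepsilon>1/3$.

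Bucić, Fox and Sudakov [3] gave a simpler proof. It covers $\varepsilon<1/10$, and more generally $\varepsilon<1/(10(r-2))$ for $K_r$-free graphs. To our knowledge, theirs is both the simplest proof and the best exponent previously known.

### What is new

We give a simpler proof, which also reaches the optimal exponent.

**Theorem 1.** *For every $0<\varepsilon<1/3$ there is $t_0$ such that, for all $t\ge t_0$, every $n$-vertex triangle-free graph $G$ with no $K_t$ minor satisfies $\alpha(G)\ge n/t^{1-\varepsilon}$.*

Like [3] and [6], we find a minor of large average degree and then apply the following classical result. It is the only result quoted in the proof of Theorem 1.

**Kostochka–Thomason theorem** [9, 13]. *There is a constant $C>0$ such that, for every $t\ge2$, every graph of average degree at least $Ct\sqrt{\log t}$ has a $K_t$ minor.*

The simplification is in the construction of the dense minor. Both earlier proofs reduce to bounded maximum degree and contract a random family of stars. They then use Chernoff bounds and an analysis of paths of length three to show that many distinct edges survive. We replace all of these steps by two greedy procedures and one averaging argument (Lemma 3).

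Section 2 contains the whole proof of Theorem 1. Section 3 gives further consequences of the same argument.

### Origins of the ideas

Inequality (1) below is the standard reduction to graphs whose independent sets expand, and is also used in [3, 6]. Choosing small branch sets one at a time is familiar from Duchet and Meyniel [5] and from Delcourt and Postle [4].

Li, Xu and Zhou [11], building on Krivelevich and Nenadov [10], construct minors in edge expanders from two families of connected sets, the second hitting the neighbourhoods of the first. Lemma 3 has the same overall shape, but uses neither edge expansion nor random walks.

## 2. The proof

A star in a graph *dominates* a vertex if that vertex lies in the star or has a neighbour in it. For a set $I$ of vertices of a graph $F$, let $N_F[I]$ consist of $I$ and all its neighbours. The graph with no vertices has independence number $0$.

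**Lemma 2.** *Let $1\le j\le k$ be integers. Every triangle-free graph $H$ with $|H|>k\,\alpha(H)$ contains a star with $j$ leaves that dominates at least $kj$ vertices.*

*Proof.* Let $F$ be a smallest induced subgraph of $H$ with $|F|>k\,\alpha(F)$. Let $I$ be any nonempty independent set of $F$, and put $F'=F-N_F[I]$. Then $\alpha(F')\le\alpha(F)-|I|$, and $|F'|\le k\,\alpha(F')$ by minimality. Hence
$$|N_F[I]|=|F|-|F'|>k|I|. \tag{1}$$

Take any vertex $v$ of $F$. By (1) with $I=\{v\}$, it has at least $k$ neighbours in $F$. Any $j$ of them are independent, since $F$ is triangle-free. By (1) again, they are the leaves of the required star. ∎

The next lemma holds for all graphs.

**Lemma 3.** *Let $q,s,n$ be positive integers and let $G$ be an $n$-vertex graph. Suppose that, for both $j=s$ and $j=s^2$, every induced subgraph $H$ with $|H|\ge n/4$ contains a star with $j$ leaves that dominates at least $6qj$ vertices of $H$. Then $G$ has a minor of average degree at least $qs/2$.*

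*Proof.* **Step 1: stars hand out labels.** We choose disjoint stars $A_1,A_2,\dots$ with $s$ leaves each, and give labels to vertices as we go. Initially no vertex has a label. Call a vertex *full* once it has $q$ labels.

As long as at least $n/4$ vertices are neither full nor in a chosen star, apply the hypothesis with $j=s$ to the subgraph they induce. Let the resulting star be the next $A_i$. Give the label $i$ to exactly $6qs$ vertices of this subgraph that $A_i$ dominates.

Suppose the procedure stops after $m$ stars; clearly $m\ge1$. No vertex receives more than $q$ labels, so $6qs\cdot m\le qn$. That is,
$$3sm\le n/2. \tag{2}$$

**Step 2: connected sets collect labels.** We choose connected sets $B_1,\dots,B_m$, disjoint from each other and from the stars. Each will have at most $2s-1$ vertices, and these will together carry at least $qs/2$ distinct labels.

Suppose that fewer than $m$ such sets have been chosen. By (2), these sets and the stars cover at most $m(2s-1)+m(s+1)\le n/2$ vertices. Since Step 1 stopped, fewer than $n/4$ of the uncovered vertices are not full. So the uncovered full vertices induce a subgraph $H$ with $|H|\ge n/4$.

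Apply the hypothesis to $H$ with $j=s^2$. Let $v$ be the centre of the resulting star, and let $W$ be the set of vertices of $H$ that the star dominates. Then $|W|\ge6qs^2$, and every vertex of $W$ is within distance two of $v$ in $H$.

Start with $B=\{v\}$, and call a label *old* if it appears on a vertex of the current set $B$. Suppose there are fewer than $qs/2$ old labels. Each label was given to exactly $6qs$ vertices, so the average number of old labels on a vertex of $W$ is less than
$$\frac{(qs/2)\cdot 6qs}{6qs^2}=\frac q2 .$$
Every vertex of $W$ is full, so some $w\in W$ has more than $q/2$ labels that are not old. Add to $B$ a path of length at most two from $v$ to $w$ in $H$.

Each such addition keeps $B$ connected, costs at most two vertices, and gains more than $q/2$ labels. Since $v$ has $q$ labels, $B$ carries at least $qs/2$ distinct labels after at most $s-1$ additions. Then $|B|\le 2s-1$, and we take $B$ as the next set.

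**Step 3: contract.** If $B_\ell$ carries the label $i$, then it contains a vertex dominated by $A_i$. As $B_\ell$ and $A_i$ are disjoint, an edge joins them. Contract every $A_i$ and every $B_\ell$, and delete all other vertices. The resulting minor has $2m$ vertices and at least $m\cdot qs/2$ edges, so its average degree is at least $qs/2$. ∎

**Proof of Theorem 1.** Let $s=\lceil(2Ct\sqrt{\log t})^{1/3}\rceil$, and suppose that $n>24s^2\alpha(G)$. Then every induced subgraph $H$ with $|H|\ge n/4$ satisfies $|H|>6s^2\alpha(H)$. By Lemma 2 with $k=6s^2$, the hypothesis of Lemma 3 holds with $q=s^2$.

So $G$ has a minor of average degree at least $s^3/2\ge Ct\sqrt{\log t}$. By the Kostochka–Thomason theorem it has a $K_t$ minor, a contradiction. Therefore $\alpha(G)\ge n/(24s^2)$. Finally,
$$24s^2=O\big(t^{2/3}(\log t)^{1/3}\big),$$
which is at most $t^{1-\varepsilon}$ for large $t$, because $\varepsilon<1/3$. ∎

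## 3. Larger cliques and sharpness

Let $\rho_r(t)$ be the supremum of $|G|/\alpha(G)$ over all nonempty graphs $G$ with no $K_r$ subgraph and no $K_t$ minor.

**Theorem 4.** *For every fixed $r\ge3$, as $t\to\infty$,*
$$\rho_r(t)=t^{\,1-\frac1{2r-3}+o(1)}.$$
*Moreover, $\rho_3(t)=O(t^{2/3})$.*

Dvořák and Yepremyan [6, Question 2] asked whether, for $r\ge4$, the analogue of Theorem 1 for $K_r$-free graphs holds for all $\varepsilon<1/r$. Theorem 4 shows that the true threshold is $1/(2r-3)$.

Let $R(p,a)$ be the least $N$ such that every $N$-vertex graph contains $K_p$ or an independent set of size $a$. We use three known results.

* **(R1)** For $p\ge2$ and $a\ge1$, we have $R(p,a)\le\binom{a+p-2}{p-1}\le a^{p-1}$ (Erdős and Szekeres [8]).
* **(R2)** For fixed $r\ge3$, we have $R(r,a)\ge a^{r-1-o(1)}$ as $a\to\infty$. This is due to Erdős [7] for $r=3$, to Mattheus and Verstraete [12] for $r=4$, and to Bradač [2, Theorem 1.1] in general.
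* **(R3)** There is $c>0$ such that every triangle-free graph $F$ with maximum degree $\Delta\ge2$ has $\alpha(F)\ge c|F|(\log\Delta)/\Delta$ (Ajtai, Komlós and Szemerédi [1]).

*Proof of Theorem 4.* We begin with an observation used for both upper bounds. Let $q,s$ be positive integers, put $k=6q$, and suppose that $|G|>24q\,\alpha(G)$. The proof of (1) did not use triangle-freeness. So every induced subgraph $H$ with $|H|\ge|G|/4$ has an induced subgraph $F$ that satisfies $|F|>k\,\alpha(F)$ and (1). In particular, $F$ has minimum degree at least $k$.

Suppose that every such $F$ has a vertex with $s^2$ pairwise nonadjacent neighbours. Then (1) supplies both stars required by Lemma 3, and $G$ has a minor of average degree at least $qs/2$. To prove $\rho_r(t)\le24q$, it therefore suffices to choose $q$ and $s$ so that such a vertex always exists and $qs/2\ge Ct\sqrt{\log t}$.

**Upper bound for general $r$.** Take
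$$s=\big\lceil(2Ct\sqrt{\log t})^{1/(2r-3)}\big\rceil,\qquad q=s^{2r-4}.$$
Then $qs/2\ge Ct\sqrt{\log t}$. The neighbourhood of any vertex of $F$ is $K_{r-1}$-free and has at least $k\ge(s^2)^{r-2}$ vertices. By (R1), it contains an independent set of size $s^2$. Hence
$$\rho_r(t)\le 24q=O_r\Big(\big(t\sqrt{\log t}\big)^{1-\frac1{2r-3}}\Big).$$

**Upper bound for $r=3$.** Take $q=\lceil Mt^{2/3}\rceil$ and $s=\lfloor\sqrt{ck\log k}\rfloor$, where $k=6q$ and $M$ is an absolute constant. If $M$ is large enough, then $s\ge\sqrt{cM}\,t^{1/3}\sqrt{\log t}$ and $qs/2\ge Ct\sqrt{\log t}$ for all $t\ge2$.

Let $\Delta\ge k$ be the maximum degree of $F$. Combining (R3) with $|F|>k\,\alpha(F)$ gives
$$\Delta>ck\log\Delta\ge ck\log k\ge s^2.$$
Neighbourhoods in $F$ are independent, so the required vertex exists. Hence $\rho_3(t)\le24q=O(t^{2/3})$.

**Lower bound.** We apply the edge-counting argument of [6] to the graphs given by (R2). For large $t$, put $a=\lfloor(t-1)^{2/(2r-3)}\rfloor$. Let $G$ be a $K_r$-free graph on $R(r,a)-1$ vertices with $\alpha(G)<a$.

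By (R1), $G$ has fewer than $a^{r-1}$ vertices, and its maximum degree is less than $R(r-1,a)\le a^{r-2}$. It therefore has fewer than $a^{2r-3}/2\le\binom t2$ edges, and so it has no $K_t$ minor. By (R2),
$$\rho_r(t)\ge |G|/a\ge a^{r-2-o(1)}=t^{\,1-\frac1{2r-3}-o(1)}. \qquad ∎$$

## References

[1] M. Ajtai, J. Komlós and E. Szemerédi, A note on Ramsey numbers, *J. Combin. Theory Ser. A* 29 (1980), 354–360.

[2] D. Bradač, Off-diagonal Ramsey numbers, arXiv:2605.28793 (2026).

[3] M. Bucić, J. Fox and B. Sudakov, Clique minors in graphs with a forbidden subgraph, *Random Structures Algorithms* 60 (2022), 327–338.

[4] M. Delcourt and L. Postle, Reducing linear Hadwiger's conjecture to coloring small graphs, *J. Amer. Math. Soc.* 38 (2025), 481–507.

[5] P. Duchet and H. Meyniel, On Hadwiger's number and the stability number, in *Graph Theory*, North-Holland Math. Stud. 62 (1982), 71–73.

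[6] Z. Dvořák and L. Yepremyan, Independence number in triangle-free graphs avoiding a minor, arXiv:1907.12999 (2019).

[7] P. Erdős, Graph theory and probability II, *Canad. J. Math.* 13 (1961), 346–352.

[8] P. Erdős and G. Szekeres, A combinatorial problem in geometry, *Compositio Math.* 2 (1935), 463–470.

[9] A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, *Combinatorica* 4 (1984), 307–316.

[10] M. Krivelevich and R. Nenadov, Complete minors in graphs without sparse cuts, *Int. Math. Res. Not.* (2021), no. 12, 8996–9015.

[11] C. Li, L. Xu and B. Zhou, Large complete minors from a Cheeger condition, arXiv:2609.15414 (2026).

[12] S. Mattheus and J. Verstraete, The asymptotics of $r(4,t)$, *Ann. of Math.* 199 (2024), 919–941.

[13] A. Thomason, An extremal function for contractions of graphs, *Math. Proc. Cambridge Philos. Soc.* 95 (1984), 261–265.
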